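# A short proof of the Miao–Tam–Xie theorem on critical points of the Wang–Yau energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Tam and Xie proved that, under a mean curvature comparison, the Brown–York mass is a strict local minimum of the Wang–Yau energy, and that nearby surfaces carry critical points of that energy. The longest part of their proof shows that the solution of Weyl's embedding problem depends differentiably on the metric. We prove the full theorem without this step. We write the Euler–Lagrange equation exactly as $L_\tau\tau=\operatorname{div}V$, with $L_\tau$ linear, and prove that $L_0$ is coercive by a sum-of-squares identity. Both conclusions then follow from continuity of the coefficients of $L_\tau$.

## 1. The theorem

Let $N$ be a smooth time-oriented spacetime and $\Sigma$ a two-sphere. Fix $0<\alpha<1$, and write $\|\cdot\|_{k,\alpha}$ for Hölder norms on $\Sigma$. Mean curvatures of boundaries refer to the outward normal $\nu$, so the unit sphere has mean curvature $2$.

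Let $F:\Sigma\to N$ be a spacelike embedding with spacelike mean curvature vector $\vec H$. It induces on $\Sigma$ a metric $\gamma$, a function $\mu=|\vec H|>0$, and a vector field $V$ dual to $\langle\nabla^N e_3,e_4\rangle$. Here $e_3=-\vec H/\mu$, and $e_4$ is the future unit normal orthogonal to $e_3$. Unless marked otherwise, derivatives and integrals refer to $\gamma$. For a function $\tau$ on $\Sigma$, put

$$
\hat\gamma=\gamma+d\tau\otimes d\tau,\qquad W=\sqrt{1+|\nabla\tau|^2},\qquad \sinh\theta=-\frac{\Delta\tau}{\mu W}.
$$

Suppose $\hat\gamma$ has positive curvature. Let $\hat h$ and $\hat H$ be the second fundamental form and mean curvature of its isometric embedding in $\mathbb R^3$, and put $\hat T^{ij}=\hat H\hat\gamma^{ij}-\hat\gamma^{ik}\hat\gamma^{jl}\hat h_{kl}$. The Wang–Yau energy [WY] is given by

$$
8\pi E(\tau)=\int_\Sigma\hat H\,dv_{\hat\gamma}-\int_\Sigma\big[\mu W\cosh\theta-\langle\nabla\tau,\nabla\theta\rangle-\langle V,\nabla\tau\rangle\big], \tag{1}
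$$

and its Euler–Lagrange equation is

$$
-W^{-1}\hat T^{ij}\nabla_i\nabla_j\tau+\operatorname{div}\Big(\frac{\mu\cosh\theta}{W}\nabla\tau-\nabla\theta-V\Big)=0. \tag{2}
$$

**Theorem.** *Suppose $N$ satisfies the dominant energy condition. Let $\Omega\subset N$ be a compact, connected, time-symmetric spacelike hypersurface whose boundary has positive mean curvature. Let the sphere $\Sigma$ be a component of $\partial\Omega$ whose metric $\sigma$ has positive Gauss curvature. Let $H$ be its mean curvature in $\Omega$, and $H_0$ that of its isometric embedding in $\mathbb R^3$. Assume that $H\le H_0$ and that $\Omega$ is not isometric to a domain in $\mathbb R^3$. Then there are $\varepsilon,c,C>0$ such that the following hold.*

*(i) The Brown–York mass $E(0)=\frac1{8\pi}\int_\Sigma(H_0-H)$ is a strict local minimum of $E$, modulo constants. Precisely, for smooth $\tau$ with $\|\tau\|_{3,\alpha}<\varepsilon$,*

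$$
E(\tau)-E(0)\ge c\int_\Sigma\big[(\Delta\tau)^2+|\nabla\tau|^2\big].
$$

*(ii) For every embedding $F$ sufficiently $C^{4,\alpha}$-close to the inclusion $\iota:\Sigma\to N$, equation (2) has a solution with $\|\tau\|_{4,\alpha}\le C\|\operatorname{div}V\|_{0,\alpha}$. If $F$ is $C^{k,\alpha}$ with $k\ge4$, or smooth, then so is $\tau$.*

This is [MTX, Theorem 1.1], with its conclusions in the precise forms of Theorems 2.1 and 5.1 there. Part (ii) is slightly stronger: to obtain a $C^{k,\alpha}$ solution, [MTX] requires closeness in $C^{k,\alpha}$ with $k\ge5$.

### Previous work

To my knowledge, [MTX] contains the only earlier proof of the whole theorem. For (i), it proves that the second variation is nonnegative by Reilly's formula, an idea credited there to Eichmair. It obtains coercivity by a compactness argument and an analysis of the equality case, and then estimates the nonlinear errors term by term. For (ii), it uses the implicit function theorem. This requires showing that the second fundamental form of the Weyl embedding is a $C^1$ function of the metric, which is done in [MTX, §4] by reworking Nirenberg's construction with estimates from [MST].

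Miao and Tam [MT] refined the coercivity estimate, again using compactness. Chen, Wang and Yau [CWY] proved local minimality of general critical points under a strict mean curvature inequality, using Jang's equation and positivity of the Wang–Yau energy. Chen [C] solved (2) for small $\mu$ by a contraction argument, which also relies on [MTX, §4].

### What is new

1. An exact factorization of (2) replaces the second variation calculation and the error estimates.
2. A sum-of-squares identity gives coercivity directly, with no minimizing sequence and no equality case.
3. The factorization lets us use Schauder's fixed point theorem in place of the implicit function theorem. This needs only continuity of the Weyl embedding, so all of [MTX, §4] and the estimates of [MST] become unnecessary.

We keep two ideas of [MTX]: Reilly's formula for a harmonic extension, and integration along the ray $s\tau$. We use none of its results. Freezing coefficients is the classical device of Leray and Schauder [GT, Chapter 11]. Unlike the implicit function theorem, it does not give local uniqueness, which the theorem does not assert.

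## 2. Classical tools

Besides linear elliptic theory and Schauder's fixed point theorem [GT], we use the following.

**(A) Weyl's problem** (Nirenberg [N]; the estimate is on p. 353). A smooth metric $\sigma$ of positive curvature on $S^2$ has a smooth convex isometric embedding $X$ in $\mathbb R^3$. There are $\delta,C>0$ such that every metric $\gamma$ with $\|\gamma-\sigma\|_{2,\alpha}\le\delta$ has positive curvature and an isometric embedding $X_\gamma$ with
$$\|X_\gamma-X\|_{2,\alpha}\le C\|\gamma-\sigma\|_{2,\alpha}.$$

**(B) Regularity and uniqueness** (Sabitov [S]; Cohn-Vossen and Herglotz [H]). For $k\ge3$, a $C^{2,\alpha}$ isometric immersion in $\mathbb R^3$ of a positively curved $C^{k,\alpha}$ metric $\gamma$ on $S^2$ is of class $C^{k,\alpha}$. It is unique up to Euclidean isometry. We write $h_\gamma>0$ for its second fundamental form.

**(C) Reilly's formula** [R]. Let $G\subset\mathbb R^3$ be a smooth bounded domain whose boundary has second fundamental form $h_0$ and mean curvature $H_0$. If $u\in C^\infty(\overline G)$ is harmonic with boundary value $\eta$, then
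$$\int_G|D^2u|^2=-\int_{\partial G}\big[h_0(\nabla\eta,\nabla\eta)+2u_\nu\Delta\eta+H_0u_\nu^2\big].$$

**(D) The Shi–Tam theorem** [ST1, Theorem 1]. Let $\Omega$ be a compact connected orientable three-manifold with scalar curvature $R\ge0$. Suppose every boundary component has positive Gauss and mean curvature. Then $\int H\le\int H_0$ on each component. Equality on one component forces $\Omega$ to be a Euclidean domain.

**(E) Doubling** (Gromov–Lawson [GL, Theorem 5.7]; in local form, [BH, Theorem 3.7]). Suppose a compact manifold has $R>0$ and boundary of positive mean curvature. Let $S$ be a union of boundary components. Then the double along $S$ has a smooth metric with $R>0$ that agrees with the given metric outside a small neighbourhood of $S$.

The original proof also uses (A)–(C) and positive mass rigidity. We need (E) only if $\Omega$ is nonorientable or has further boundary components. For the latter case, the argument given in [MTX] uses the Riemannian Penrose inequality.

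With $\sigma$ and $\delta$ as in (A), let $\mathcal U$ be the set of $C^{3,\alpha}$ metrics with $\|\gamma-\sigma\|_{2,\alpha}\le\delta$.

**Lemma 1.** *Let $\gamma_n,\gamma\in\mathcal U$.*

*(a) If $\gamma_n\to\sigma$ in $C^{2,\alpha}$, then $h_{\gamma_n}\to h_\sigma$ in $C^{0,\alpha}$.*

*(b) If $\gamma_n\to\gamma$ uniformly, then $h_{\gamma_n}\to h_\gamma$ uniformly.*

*Proof.* Part (a) is immediate from (A). For (b), the maps $X_{\gamma_n}$ are bounded in $C^{2,\alpha}$. So every subsequence has a further subsequence converging in $C^2$ to a $C^{2,\alpha}$ isometric immersion of $\gamma$. By (B), the limit has second fundamental form $h_\gamma$. ∎

## 3. The factorization

Let $F$ and a function $w$ be of class $C^{4,\alpha}$. Form $\hat\gamma,W,\theta,\hat T$ with $w$ in place of $\tau$. We assume that $\hat\gamma$ lies in $\mathcal U$, or is smooth with positive curvature. Put

$$
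a=\frac1{\mu W}\,\frac{\theta}{\sinh\theta},\qquad b=\frac{\mu\cosh\theta}{W}.
$$

Since $\theta/\sinh\theta$ extends smoothly by $1$ at $\theta=0$, both $a$ and $b$ are smooth functions of $(\mu,|\nabla w|^2,\Delta w)$. With $\hat\nabla$ the connection of $\hat\gamma$, define the linear operator

$$
L_wu=\Delta(a\,\Delta u)+\operatorname{div}(b\,\nabla u)-W\,\hat T^{ij}\hat\nabla_i\hat\nabla_ju. \tag{3}
$$

By the definition of $\theta$, we have $a\Delta w=-\theta$. The Christoffel symbols of $\hat\gamma$ and $\gamma$ differ by $W^{-2}\nabla^kw\,\nabla_i\nabla_jw$, so $\hat\nabla^2w=W^{-2}\nabla^2w$. Hence **equation (2) is exactly**

$$
L_\tau\tau=\operatorname{div}V. \tag{4}
$$

By the Codazzi equation, $\hat\nabla_i\hat T^{ij}=0$. Also $dv_{\hat\gamma}=W\,dv_\gamma$. Integration by parts therefore gives

$$
\int_\Sigma\eta\,L_wu=\int_\Sigma\big[a\,\Delta u\,\Delta\eta-b\langle\nabla u,\nabla\eta\rangle+W\hat T(du,d\eta)\big]. \tag{5}
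$$

In particular, $\int_\Sigma L_wu=0$.

For smooth $F,\tau,\eta$, the first variation formula [WY, Proposition 6.2] now reads

$$
8\pi\frac d{dt}\Big|_{t=0}E(\tau+t\eta)=\int_\Sigma\eta\,(L_\tau\tau-\operatorname{div}V). \tag{6}
$$

We include a proof, to show that it does not require differentiating the Weyl embedding.

*Proof of (6).* Apply (A) at the smooth metric $\hat\gamma$. It embeds $\hat\gamma_t=\gamma+d(\tau+t\eta)^2$ as $\hat X+Y_t$ with $\|Y_t\|_{C^2}=O(t)$. Total mean curvature is a smooth functional of $C^2$ immersions. Its first variation at $\hat X$ is $Y\mapsto\int2\hat K\langle\nu,Y\rangle\,dv_{\hat\gamma}$, where $\hat K$ is the Gauss curvature. Since $\hat\nabla_i(\hat T^{ij}\partial_j\hat X)=-2\hat K\nu$, the first integral in (1) changes by

$$
\int\hat T^{ij}\langle\partial_j\hat X,\partial_iY_t\rangle\,dv_{\hat\gamma}+O(t^2)
=\frac12\int\hat T^{ij}(\hat\gamma_t-\hat\gamma)_{ij}\,dv_{\hat\gamma}+O(t^2).
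$$

Its derivative is thus $\int W\hat T(d\tau,d\eta)$.

The second integral in (1) equals $\int[\mu W\cosh\theta+\theta\Delta\tau+\tau\operatorname{div}V]$. The $\theta$-derivative of this integrand is $\mu W\sinh\theta+\Delta\tau=0$. So the derivative of the integral is $\int[b\langle\nabla\tau,\nabla\eta\rangle-a\Delta\tau\Delta\eta+\eta\operatorname{div}V]$. Subtract and use (5). ∎

## 4. Coercivity

From now on, assume the hypotheses of the theorem. Time symmetry means that $\Omega$ is totally geodesic. Hence $\iota$ has data $(\gamma,\mu,V)=(\sigma,H,0)$, and the dominant energy condition gives $R\ge0$ for the metric $g$ of $\Omega$.

The hypotheses on $\Omega$ enter only through the next lemma. A more general result is proved by a similar gluing in [ST2].

**Lemma 2.** $H\not\equiv H_0$.

*Proof.* Suppose $H\equiv H_0$. If $\Omega$ is orientable and $\partial\Omega=\Sigma$, then (D) makes $\Omega$ a Euclidean domain, contrary to hypothesis. If $\Omega$ is not orientable, pass to its orientation cover, in which the sphere $\Sigma$ has two lifts. So we may assume that $\Omega$ is orientable and $S=\partial\Omega\setminus\Sigma\ne\emptyset$.

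Let $f$ be harmonic on $\Omega$, with $f=0$ on $\Sigma$ and $f=-1$ on $S$. By Hopf's lemma, $f_\nu>0$ on $\Sigma$. Let $q$ solve $\Delta_gq=-1$ with $q=0$ on $\partial\Omega$. Put $\phi=1+tf+t^2q$ for small $t>0$.

The metric $\phi^4g$ has scalar curvature $\phi^{-5}(R\phi+8t^2)>0$, and $S$ still has positive mean curvature. On $\Sigma$ it induces $\sigma$, with mean curvature $H_0+4\phi_\nu>H_0$. Doubling along $S$ by (E) gives a contradiction to (D). ∎

Let $L$ be the operator (3) for $F=\iota$ and $w=0$, and let $h_0=h_\sigma$. By (5), the quadratic form of $L$ is

$$
Q(\eta)=\int_\Sigma\Big[\frac{(\Delta\eta)^2}{H}+(H_0-H)|\nabla\eta|^2-h_0(\nabla\eta,\nabla\eta)\Big].
$$

**Lemma 3.** *There is $\beta>0$ such that $Q(\eta)\ge\beta\int_\Sigma[(\Delta\eta)^2+|\nabla\eta|^2]$ for all $\eta\in C^2(\Sigma)$.*

*Proof.* By density we may take $\eta$ smooth. Identify $(\Sigma,\sigma)$ with the boundary of a convex domain $G\subset\mathbb R^3$, and extend $\eta$ to a harmonic function $u$ on $G$. Put $m=H_0-H\ge0$. Eliminating $h_0$ by (C) and using $|Du|^2=|\nabla\eta|^2+u_\nu^2$ on $\Sigma$, we get

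$$
Q(\eta)=\int_G|D^2u|^2+\int_\Sigma m\,|Du|^2+\int_\Sigma\frac{(\Delta\eta+Hu_\nu)^2}{H}. \tag{7}
$$

All three terms are nonnegative, and we use them in turn. Below, $C$ denotes constants independent of $\eta$.

Let $p\in\mathbb R^3$ be the average of $Du$ over $G$. The first term and the trace and Poincaré inequalities give $\int_\Sigma|Du-p|^2\le CQ(\eta)$. The second term then gives

$$
|p|^2\int_\Sigma m\le2\int_\Sigma m|Du|^2+2\int_\Sigma m|Du-p|^2\le CQ(\eta).
$$

By Lemma 2, $\int_\Sigma m>0$. Hence $|p|^2\le CQ(\eta)$, and so $\int_\Sigma(|\nabla\eta|^2+u_\nu^2)\le CQ(\eta)$. Finally, $(\Delta\eta)^2\le2(\Delta\eta+Hu_\nu)^2+2H^2u_\nu^2$, so the third term gives $\int_\Sigma(\Delta\eta)^2\le CQ(\eta)$. ∎

## 5. Proof of (i)

Take $F=\iota$. As $\|w\|_{3,\alpha}\to0$, we have $\hat\gamma\to\sigma$ in $C^{2,\alpha}$. By Lemma 1(a), the coefficients in (5) converge uniformly to those of $Q$. So Lemma 3 gives $\varepsilon>0$ such that

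$$
\int_\Sigma\eta\,L_w\eta\ge\frac\beta2\int_\Sigma\big[(\Delta\eta)^2+|\nabla\eta|^2\big]
$$

for all smooth $\eta$ and $w$ with $\|w\|_{3,\alpha}<\varepsilon$. If $\tau$ is smooth and $\|\tau\|_{3,\alpha}<\varepsilon$, then (6) and $V=0$ give

$$
8\pi\big(E(\tau)-E(0)\big)=\int_0^1s\Big(\int_\Sigma\tau\,L_{s\tau}\tau\Big)ds\ge\frac\beta4\int_\Sigma\big[(\Delta\tau)^2+|\nabla\tau|^2\big].\qquad∎
$$

## 6. Proof of (ii)

**The linear problem.** To remove constants from the kernel, put

$$
Pu=Lu+\int_\Sigma u\,dv_\sigma,\qquad P_wu=L_wu+\int_\Sigma u\,dv_\sigma,
$$

where $L_w$ is formed with the data of $F$. We regard both as operators $C^{4,\alpha}\to C^{0,\alpha}$.

The operator $P$ differs from the isomorphism $(\Delta_\sigma-1)H^{-1}(\Delta_\sigma-1)$ by a compact operator. It is injective by Lemma 3, because $\int uPu\,dv_\sigma=Q(u)+(\int u\,dv_\sigma)^2$. By the Fredholm alternative, $P$ is invertible.

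The data $\gamma,\mu,V$ are smooth functions of the $1$-, $2$- and $3$-jets of $F$, respectively. So, as $(F,w)\to(\iota,0)$ in $C^{4,\alpha}$:

- $\gamma\to\sigma$, $\hat\gamma\to\sigma$ and $W\to1$ in $C^{3,\alpha}$;
- $a\to1/H$ and $b\to H$ in $C^{2,\alpha}$;
- $\operatorname{div}V\to0$ and, by Lemma 1(a), $\hat h\to h_0$ in $C^{0,\alpha}$.

Since $\hat T$ is not differentiated in (3), it follows that $P_w\to P$ in operator norm. Hence there are $r,C>0$ and a $C^{4,\alpha}$-neighbourhood of $\iota$ with the following property. For $F$ in this neighbourhood and $w$ in

$$
\mathcal B=\{w:\|w\|_{4,\alpha}\le r\},
$$

the metric $\hat\gamma$ lies in $\mathcal U$ and $P_w$ has an inverse of norm at most $C$. Shrink the neighbourhood so that also $C\|\operatorname{div}V\|_{0,\alpha}\le r$, and fix $F$ in it.

**The fixed point.** By these choices,

$$
\Phi(w)=P_w^{-1}(\operatorname{div}V)
$$

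maps $\mathcal B$ into itself. Give $\mathcal B$ the $C^4$ topology, in which it is compact and convex.

We check that $\Phi$ is continuous. By compactness, it suffices to show that its graph is closed. Suppose $w_n\to w$ and $u_n=\Phi(w_n)\to u$ in $C^4$. The corresponding $a$, $b$, $W$ and $\hat\gamma$ converge in $C^2$ to those of $w$. By Lemma 1(b), the tensors $\hat T$ converge uniformly to that of $w$. So we may pass to the limit in $P_{w_n}u_n=\operatorname{div}V$, which gives $u=\Phi(w)$.

By Schauder's theorem [GT, Theorem 11.1], a continuous self-map of a compact convex subset of a Banach space has a fixed point. We obtain $\tau\in\mathcal B$ with $\|\tau\|_{4,\alpha}\le C\|\operatorname{div}V\|_{0,\alpha}$ and

$$
L_\tau\tau+\int_\Sigma\tau\,dv_\sigma=\operatorname{div}V.
$$

Both $L_\tau\tau$ and $\operatorname{div}V$ integrate to zero against $dv_\gamma$, so the constant term vanishes. Thus $\tau$ solves (4), which is (2).

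**Regularity.** Suppose $F\in C^{k,\alpha}$, so that $\gamma\in C^{k-1,\alpha}$, $\mu\in C^{k-2,\alpha}$ and $V\in C^{k-3,\alpha}$. Write (2) as the system

$$
\Delta\theta=\operatorname{div}(b\nabla\tau-V)-W^{-1}\hat T^{ij}\nabla_i\nabla_j\tau,\qquad \Delta\tau=-\mu W\sinh\theta.
$$

Suppose $\tau\in C^{l,\alpha}$ with $4\le l<k$. Then $\hat\gamma\in C^{l-1,\alpha}$, so $\hat T\in C^{l-3,\alpha}$ by (B). The first equation has right side in $C^{l-3,\alpha}$, so $\theta\in C^{l-1,\alpha}$. The second then has right side in $C^{l-1,\alpha}$, so $\tau\in C^{l+1,\alpha}$. By induction, $\tau\in C^{k,\alpha}$. ∎
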